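\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A short proof of monochromatic nonuniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi proved that every infinite subshift of finite type carries a continuous
two-dimensional cocycle that has one and the same positive Lyapunov exponent for
all ergodic measures and yet is not uniformly hyperbolic. We reprove this by
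writing such a cocycle down: it is a product of three elementary matrices that
depend on a return time. Its determinant is $+1$, which answers a question of
Bochi. A second short argument gives the same conclusion over every
homeomorphism of a compact metric space that has a nonperiodic point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exponents and regularity}

Lyapunov exponents describe only those orbits that are typical for some
invariant measure, whereas uniform hyperbolicity is a condition on all orbits.
Over a hyperbolic base, enough regularity allows one to pass from the first kind
of information to the second. For example, under a bunching condition, a uniform
gap between exponents forces a dominated splitting \cite{Velozo,Backes}. If the
exponents do not depend on the measure at all, then H\"older continuity
suffices. This is a theorem of DeWitt and Gogolev \cite{DWG}, which
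\cite{Bochi} also credits to Guysinsky.

Bochi \cite{Bochi} showed that continuity alone does not suffice. The purpose of
this paper is to give an elementary one-page proof of his theorem.

\subsection{Setting and terminology}

Let $T$ be a homeomorphism of a compact metric space $X$. A continuous map
$A\colon X\to\SL(2,\R)$ defines a \emph{cocycle} $(T,A)$, with products
\[
A^{(n)}(x)\coloneqq A(T^{n-1}x)\cdots A(Tx)A(x),\qquad
A^{(-n)}(x)\coloneqq A^{(n)}(T^{-n}x)^{-1}\qquad(n\ge0).
\]
The cocycle is \emph{uniformly hyperbolic} if there are $c,\gamma>0$ such that
$\|A^{(n)}(x)\|\ge ce^{\gamma n}$ for all $x\in X$ and $n\ge0$.

For an ergodic $T$-invariant Borel probability measure $\mu$, the \emph{Lyapunov
exponent} $\lambda(T,A,\mu)\ge0$ is the $\mu$-almost sure limit of
$\frac1n\log\|A^{(n)}(x)\|$ as $n\to+\infty$. Oseledets' theorem (see
\cite{Viana}) says in particular that, for $\mu$-almost every $x$,
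\begin{equation}\label{e.oseledets}
\lim_{n\to+\infty}\frac1n\log\|A^{(n)}(x)v\|=\pm\lambda(T,A,\mu)
\quad\text{for every } v\ne0,
\end{equation}
where the sign depends on $x$ and $v$.

\begin{definition}[\cite{Bochi}]
The cocycle $(T,A)$ is \emph{monochromatic with exponent $\lambda_0$} if
$\lambda(T,A,\mu)=\lambda_0$ for every ergodic $\mu$.
\end{definition}

\subsection{The main result}

\begin{theorem}\label{t.main}
Let $T\colon X\to X$ be a subshift of finite type with infinitely many points,
and let $\lambda_0>0$. There is a continuous map $A\colon X\to\SL(2,\R)$ for
which $(T,A)$ is monochromatic with exponent $\lambda_0$ and is not uniformly
hyperbolic.
\end{theorem}

This is \cite[Theorem~1.3]{Bochi}, except that determinant $-1$ is allowed
there. Whether $\SL(2,\R)$ is possible over the full $2$-shift is
\cite[Question~5.4]{Bochi}, so that question has a positive answer. We assume
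neither transitivity nor positive entropy. The complete proof is in
Section~\ref{s.proof}. The only ergodic theory it uses is Poincar\'e recurrence
and \eqref{e.oseledets}.

Bochi also treats biLipschitz homeomorphisms that contain a nontrivial mixing
subshift of finite type \cite[Theorem~2.9]{Bochi}. That variant is a special
case of the next statement, which we prove independently in
Section~\ref{s.general}.

\begin{theorem}\label{t.general}
The conclusion of Theorem~\ref{t.main} holds for every homeomorphism $T$ of a
compact metric space that has a nonperiodic point.
\end{theorem}

The hypothesis is also necessary: see Remark~\ref{r.sharp}.

\subsection{Earlier constructions}

The only previous proof we know is the original one. It constructs a minimal
uniquely ergodic subshift whose square is minimal but not uniquely ergodic,
places it inside $X$ by Krieger's embedding theorem, and equips it with one of
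Walters' nonuniformly hyperbolic cocycles \cite{Walters}. The cocycle is then
extended to $X$ by means of a hierarchy of time and space scales, contraction in
the Hilbert metric, and an approximate cohomological equation. None of these
steps occurs below. In particular, we neither use nor recover the extension
theorem \cite[Theorem~2.6]{Bochi}.

Our starting point is instead an example of Velozo Ruiz \cite[\S4]{Velozo}. He
takes a constant diagonal cocycle over the $2$-shift and inserts a quarter turn
at a homoclinic point, which destroys uniform hyperbolicity. Nearby orbits that
come back receive slightly less than a quarter turn. By inducing on a cylinder
and finding invariant cones, he shows that all exponents stay away from zero. We
borrow the quarter turn, its dependence on return times, and the inducing.

In \cite[\S1.5]{Bochi} this route is considered and judged unpromising: the
expansion lost at the turn would have to be recovered near the fixed point,
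whose own exponent must not change. Our observation is that these two demands
are compatible. If an excursion of length $n$ loses only a factor $n$, it can be
repaid at the rate $n^{1/n}$ per step, and $n^{1/n}\to1$. A tiny shear at the
end of the excursion makes the repayment exact, so cones are not needed either.

Two ideas are shared with \cite[\S\S3.7--3.8]{Bochi}: averaging an error over
longer and longer times to make it continuous, and reading the exponent from a
single vector at recurrence times.

The proof of Theorem~\ref{t.general} follows an older pattern. Producing
nonuniform behavior by a summable sequence of sparse rotations goes back to
Millionshchikov \cite{Mil}, and taking limits of conjugates of a simple model is
the method of Anosov and Katok \cite{AK}. A related result of Avila and Damanik
\cite[Theorem~1.3]{AD} gives a nonuniform $\SL(2,\R)$-cocycle for any one
prescribed nonatomic ergodic measure, by spectral methods.
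Theorem~\ref{t.general} controls all ergodic measures at once.

\medskip
\noindent\textbf{Notation:} Throughout, $(e_1,e_2)$ is the standard basis of
$\R^2$, norms are Euclidean, and
\[
a\coloneqq e^{\lambda_0}>1,\qquad
D\coloneqq\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad
R\coloneqq\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Note that $DRD=R$.

\section{Construction of the cocycle}\label{s.proof}

\subsection{A set that is visited once}

All we need from the base dynamics is the following standard fact. For the full
$2$-shift one can take $U=\{x: x_0=1\}$ and $q=\dots0001000\dots$

\begin{lemma}\label{l.once}
An infinite subshift of finite type contains a clopen set $U$ and a point
$q\in U$ such that $T^kq\notin U$ for all $k\ne0$.
\end{lemma}

\begin{proof}
After recoding, $X$ is the set of bi-infinite vertex paths in a finite directed
graph where each vertex $z$ has some predecessor $p(z)$ and some successor
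$s(z)$. If successors were unique, then $s$ would be onto, hence a permutation,
and $X$ would be finite. So there is an edge $v\to w$ with $w\ne s(v)$. Let
\[
q\coloneqq\big(\dots,p^2(v),p(v),v,w,s(w),s^2(w),\dots\big),\qquad q_0=v.
\]
The word $vw$ occurs at position $0$ and never afterwards, so $q$ is not
periodic. Both tails of $q$ are eventually periodic, so all limit points of
$T^kq$ as $k\to\pm\infty$ are periodic. Thus $q$ is not in the closure of
$\{T^kq: k\neq0\}$, and we take for $U$ a small cylinder around $q$.
\end{proof}

\subsection{Three matrices}

For $n\ge1$ put $a_n\coloneqq a\,n^{1/n}$ and define elements of $\SL(2,\R)$ by
\[
R_n\coloneqq\begin{pmatrix}1/n&-1\\1&0\end{pmatrix},\qquad
D_n\coloneqq\begin{pmatrix}a_n&0\\0&a_n^{-1}\end{pmatrix},\qquad
S_n\coloneqq\begin{pmatrix}1&0\\-a^{-2n}/n&1\end{pmatrix}.
\]
As $n\to\infty$ they converge to $R_\infty\coloneqq R$, $D_\infty\coloneqq D$
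and $S_\infty\coloneqq\Id$. For finite $n$ we have $a_n^n=na^n$, and therefore
\begin{equation}\label{e.identity}
S_nD_n^{\,n}R_n\,e_1
=S_nD_n^{\,n}\begin{pmatrix}1/n\\1\end{pmatrix}
=S_n\begin{pmatrix}a^n\\a^{-n}/n\end{pmatrix}
=a^ne_1 .
\end{equation}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $U$ and $q$ from Lemma~\ref{l.once}, and let $\chi$ be the indicator
function of $U$. With the convention $\min\varnothing=\infty$, let
\[
\ell(x)\coloneqq\min\{i\ge0: T^{-i}x\in U\}+\min\{j\ge1: T^jx\in U\}
\]
be the length of the current excursion from $U$. Define
\begin{equation}\label{e.A}
A(x)\coloneqq S_{\ell(x)}^{\,\chi(Tx)}\;D_{\ell(x)}\;R_{\ell(x)}^{\,\chi(x)} .
\end{equation}
In words, an excursion of length $n$ applies $D_n$ at every step, preceded by
$R_n$ at the first step and followed by $S_n$ at the last.

\smallskip
\emph{The map $A$ is continuous.} The function $\chi$ is continuous because $U$
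is clopen. For finite $n$, the set $\{\ell=n\}$ is determined by finitely many
of the functions $\chi\circ T^i$, so it is clopen. Hence $\ell$ is a continuous
map to the one-point compactification $\{1,2,\dots,\infty\}$, on which $R_n$,
$D_n$ and $S_n$ depend continuously on $n$.

\smallskip
\emph{The cocycle is not uniformly hyperbolic.} We have $\ell=\infty$ along the
whole orbit of $q$. So $A(q)=DR$, and $A(T^kq)=D$ for $k\ne0$. For every
$k\ge1$, the product
\[
A^{(2k)}(T^{-k}q)=D^kRD^k=R
\]
therefore has norm $1$.

\smallskip
\emph{The cocycle is monochromatic.} Let $\mu$ be ergodic. If $\mu(U)=0$, then
almost every orbit avoids $U$. Along such an orbit $A=D$, so
$\lambda(T,A,\mu)=\lambda_0$.

Suppose that $\mu(U)>0$. If $x\in U$ first returns to $U$ at time $n$, then
$\ell(T^ix)=n$ for $0\le i<n$. Thus $A^{(n)}(x)=S_nD_n^{\,n}R_n$, which
multiplies $e_1$ by $a^n$ according to \eqref{e.identity}. Concatenating
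excursions, we get
\begin{equation}\label{e.returns}
A^{(m)}(x)\,e_1=e^{m\lambda_0}e_1
\quad\text{whenever $m\ge1$ and $x,\,T^mx\in U$.}
\end{equation}
By Poincar\'e recurrence, almost every $x\in U$ admits infinitely many such $m$.
Comparison with \eqref{e.oseledets} gives $\lambda(T,A,\mu)=\lambda_0$.
\end{proof}

\begin{remark}
Over the full $2$-shift with $U=\{x: x_0=1\}$, the example is also localized in
the sense of \cite[\S1.4]{Bochi}. Indeed, in a compact invariant set disjoint
from the orbit closure of $q$, the runs of zeros have bounded length. By
\eqref{e.returns}, the cocycle is uniformly hyperbolic over such a set.
\end{remark}

\section{Arbitrary base dynamics}\label{s.general}

\subsection{Summary}

This section proves Theorem~\ref{t.general} and is not needed for
Theorem~\ref{t.main}. Now $X$ may be connected and every orbit may be recurrent,
so Lemma~\ref{l.once} is unavailable. We therefore perform the quarter turn in
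installments $\pi/4,\pi/8,\dots$, and repay each one inside a thin tower.

Fix a nonperiodic point $q$. For a continuous map $C\colon X\to\SL(2,\R)$, let
\[
A_C(x)\coloneqq C(Tx)\,D\,C(x)^{-1}.
\]
This cocycle is uniformly hyperbolic, and its unstable and stable lines at $x$
are spanned by $C(x)e_1$ and $C(x)e_2$. Let $\alpha(C)\in(0,\pi)$ be the
counterclockwise angle from $C(q)e_1$ to $C(q)e_2$.

We use one more textbook fact \cite[\S2.2]{Viana}: the unstable and stable lines
of a uniformly hyperbolic cocycle are transverse at every point, and they vary
continuously when the cocycle is perturbed in the uniform norm.

\subsection{Halving the angle}

\begin{lemma}\label{l.halve}
Given a continuous $C\colon X\to\SL(2,\R)$ and $\varepsilon>0$, there is a
continuous $C'\colon X\to\SL(2,\R)$ such that:
\begin{enumerate}
\item\label{i.angle} $\alpha(C')=\alpha(C)/2$;
\item\label{i.close} $\|A_{C'}(x)A_C(x)^{-1}-\Id\|\le\alpha(C)$ for all
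$x\in X$;
\item\label{i.rare} $\mu\{C'\ne C\}\le\varepsilon$ for every invariant
probability measure $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(C)$, let $u,w$ be the columns of $C(q)$, and let $Q_t$ be
the rotation by $t\in[0,\alpha/2]$. The top-left entry of
$K\coloneqq C(q)^{-1}Q_tC(q)$ is $\det(Q_tu,w)=\|u\|\|w\|\sin(\alpha-t)>0$. So
Gaussian elimination gives
\[
K=L\Delta M^{-1},
\]
where $L$ is lower unipotent, $M$ is upper unipotent, and $\Delta\in\SL(2,\R)$
is positive diagonal. These factors are continuous in $t$ and equal $\Id$ at
$t=0$. Put $L_j\coloneqq D^jLD^{-j}$ and $M_j\coloneqq D^jMD^{-j}$. As
$j\to+\infty$, both $L_j$ and $M_{-j}$ tend to $\Id$, uniformly in $t$.

For an integer $N\ge1$, define
\[
G_j(t)\coloneqq
\begin{cases}
M_j&\text{if }-N\le j<0,\\
L_j\Delta^{1-j/N}&\text{if }0\le j<N,\\
\Id&\text{otherwise,}
\end{cases}
\qquad
F_j(t)\coloneqq G_j(t)\,D\,G_{j-1}(t)^{-1}D^{-1}.
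\]
Since $\Delta$ commutes with $D$, we find
\[
F_{-N}=M_{-N},\quad F_0=K,\quad
F_j=L_j\Delta^{-1/N}L_j^{-1}\ \ (0<j<N),\quad F_N=\Delta^{-1/N}L_N^{-1},
\]
and $F_j=\Id$ for all other $j$. Hence $F_j(t)\to\Id$ as $N\to\infty$, uniformly
in $t$ and in $j\ne0$. Fix $N$ so large that
\begin{equation}\label{e.small}
\|C(y)F_j(t)C(y)^{-1}-\Id\|\le\alpha
\end{equation}
for all $j\ne0$, all $t$, and all $y\in X$. For $j=0$ and $y=q$ the left side is
$\|Q_t-\Id\|\le\alpha/2$. So \eqref{e.small} also holds for $j=0$, all $t$, and
all $y$ in some open neighborhood $V$ of $q$.

Choose an integer $m\ge\max(2N+2,\,2N/\varepsilon)$. As $q$ is not periodic, we
may shrink $V$ so that any $m$ consecutive iterates of $V$ are pairwise
disjoint. Take a continuous function $\tau\colon X\to[0,\alpha/2]$ supported in
$V$ with $\tau(q)=\alpha/2$. Set
\[
G(T^jz)\coloneqq G_j(\tau(z))\quad\text{for } z\in V \text{ and } -N\le j<N,
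\]
and $G\coloneqq\Id$ elsewhere. The map $G$ is continuous because $G_j(0)=\Id$.
Let $C'\coloneqq CG$.

Property (\ref{i.rare}) holds because $\mu\{G\ne\Id\}\le2N\mu(V)\le2N/m$. Next,
writing $y=Tx$, we have
\[
A_{C'}(x)A_C(x)^{-1}=C(y)\,\big[G(y)\,D\,G(x)^{-1}D^{-1}\big]\,C(y)^{-1}.
\]
The bracket equals $F_j(\tau(z))$ if $y=T^jz$ with $z\in V$ and $|j|\le N$, and
equals $\Id$ otherwise. So (\ref{i.close}) follows from \eqref{e.small}.

Finally, $C'(q)=C(q)L\Delta=Q_{\alpha/2}C(q)M$, with the factors evaluated at
$t=\alpha/2$. The first expression shows that $C'(q)e_2$ is a positive multiple
of $w$, and the second shows that $C'(q)e_1=Q_{\alpha/2}u$. This proves
(\ref{i.angle}).
\end{proof}

\subsection{The limit cocycle}

\begin{proof}[Proof of Theorem~\ref{t.general}]
Start with $C_0\equiv\Id$, and obtain $C_{k+1}$ from $C_k$ by
Lemma~\ref{l.halve} with $\varepsilon=2^{-k}$. The angles
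$\alpha(C_k)=2^{-k-1}\pi$ are summable. By (\ref{i.close}), the maps $A_{C_k}$
are uniformly bounded and converge uniformly to a continuous map
$A\colon X\to\SL(2,\R)$. The angle between the unstable and stable lines of
$A_{C_k}$ at $q$ tends to $0$, so $(T,A)$ is not uniformly hyperbolic.

Let $\mu$ be ergodic. By (\ref{i.rare}) and the Borel--Cantelli lemma, for
almost every $x$ the sequence $C_k(x)$ is eventually equal to some matrix
$C(x)$. Consequently, almost everywhere,
\[
A^{(n)}(x)=C(T^nx)\,D^n\,C(x)^{-1}\quad\text{for all } n\ge0.
\]
By Poincar\'e recurrence, for almost every $x$ the norms
$\|C(T^nx)\|=\|C(T^nx)^{-1}\|$ are bounded along a subsequence. Hence
$\lambda(T,A,\mu)=\lambda_0$.
\end{proof}

\begin{remark}\label{r.sharp}
If a cocycle is not uniformly hyperbolic, then
$\sup_{n\in\Z}\|A^{(n)}(x)v\|<\infty$ for some $x\in X$ and $v\ne0$; see
\cite[\S3.8]{DF}. Such a point $x$ cannot lie on a periodic orbit with positive
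exponent. So the conclusion of Theorem~\ref{t.general} fails if every point is
periodic.
\end{remark}

\section{Questions}

In \cite[Question~5.1]{Bochi}, Bochi asks how regular these examples can be.
Formula \eqref{e.A} provides an explicit modulus of continuity. Suppose that $U$
depends only on the coordinates $|i|\le r$, and that $x_i=y_i$ for $|i|\le k$,
where $k>r$. Then $\chi(x)=\chi(y)$ and $\chi(Tx)=\chi(Ty)$, while $\ell(x)$ and
$\ell(y)$ are either equal or both larger than $k-r$. It follows that
\[
\|A(x)-A(y)\|=O\Big(\frac{\log k}{k}\Big).
\]
Over a transitive subshift of finite type, a bound that decays exponentially in
$k$ is impossible by \cite{DWG}. We do not know where the threshold lies between
these two rates.

\begin{question}
Over the full $2$-shift, can the map $A$ in Theorem~\ref{t.main} have summable
variations? That is, can the bound above be replaced by one that is summable
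in~$k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK}
D.~V. Anosov and A.~B. Katok,
\emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms},
Trudy Moskov. Mat. Obshch. \textbf{23} (1970), 3--36.

\bibitem{AD}
A.~Avila and D.~Damanik,
\emph{Dense phenomena for ergodic Schr\"odinger operators: I. Spectrum,
integrated density of states, and Lyapunov exponent},
arXiv:2506.14259.

\bibitem{Backes}
L.~Backes,
\emph{From a gap in the Lyapunov spectrum to dominated splittings},
arXiv:2609.28384.

\bibitem{Bochi}
J.~Bochi,
\emph{Monochromatic nonuniform hyperbolicity},
arXiv:2408.03878, version dated September 12, 2025.

\bibitem{DF}
D.~Damanik and J.~Fillman,
\emph{One-dimensional ergodic Schr\"odinger operators. I. General theory},
Grad. Stud. Math. 221, Amer. Math. Soc., 2022.

\bibitem{DWG}
J.~DeWitt and A.~Gogolev,
\emph{Dominated splitting from constant periodic data and global rigidity of
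Anosov automorphisms},
Geom. Funct. Anal. \textbf{34} (2024).

\bibitem{Mil}
V.~M. Millionshchikov,
\emph{Proof of the existence of irregular systems of linear differential
equations with almost periodic coefficients} (Russian),
Differ. Uravn. \textbf{4} (1968), no.~3.

\bibitem{Velozo}
R.~Velozo Ruiz,
\emph{Characterization of uniform hyperbolicity for fiber-bunched cocycles},
arXiv:1807.11335.

\bibitem{Viana}
M.~Viana,
\emph{Lectures on Lyapunov exponents},
Cambridge Stud. Adv. Math. 145, Cambridge Univ. Press, 2014.

\bibitem{Walters}
P.~Walters,
\emph{Unique ergodicity and random matrix products},
in: Lyapunov exponents (Bremen, 1984), Lecture Notes in Math. 1186, Springer,
1986, 37--55.

\end{thebibliography}

\end{document}
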